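\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
\textbf{\large Change of variable and Fourier coefficients:\\
a short proof of Lebedev's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textbf{Abstract.} V.~Lebedev proved that one change of variable can
give all functions of a compact subset of $C(T)$ Fourier coefficients of
order $\lambda_{|k|}/|k|$, however slowly $\lambda_n\to\infty$. He also
determined the regular weights for which every compact set can be brought
into the corresponding weighted class of absolutely convergent series. We
give short proofs of both assertions and drop one of the two regularity
assumptions. We also show that the factor $\lambda_{|k|}$ cannot be omitted,
which answers a question from his paper.}
\end{quotation}

\begin{center}
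\textbf{Introduction}
\end{center}

Let $C(T)$ be the space of real continuous functions on
$T=\mathbb R/2\pi\mathbb Z$, and let
$$
\widehat f(k)=\frac1{2\pi}\int_T f(t)e^{-ikt}\,dt,\qquad k\in\mathbb Z.
$$
A change of variable is a homeomorphism $h$ of $T$ onto itself. It
\emph{brings} a family $K$ into a class $X$ if $f\circ h\in X$ for all
$f\in K$.

By the Bohr--P\'al theorem, any one function in $C(T)$ can be brought into
the class $U(T)$ of functions whose Fourier series converge uniformly.
Olevski\v{\i} showed that absolute convergence cannot always be achieved; see
the surveys [2], [3]. The Bohr--P\'al theorem has been strengthened in the
following two directions.

\medskip

\textsc{Theorem} A (A. A. Saakyan [4]). \emph{Each $f\in C(T)$ admits a
change of variable $h$ with $\widehat{f\circ h}(k)=o(1/|k|)$.}

\medskip

\textsc{Theorem} B (J.-P. Kahane and Y. Katznelson [5]). \emph{Each compact
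subset of $C(T)$ can be brought into $U(T)$.}

\medskip

The main theorem of Lebedev's paper [1] says how much of the decay in
Theorem~A survives for compact sets. For a positive sequence
$\varepsilon_n\to0$, let $A_\varepsilon$ consist of the functions $g$ with
$\sum_k|\widehat g(k)|\varepsilon_{|k|}<\infty$.

\medskip

\textsc{Theorem} C (V. Lebedev [1]). (a) \emph{If $\lambda_n\to\infty$, then
each compact set $K\subset C(T)$ admits a change of variable $h$ with
$\widehat{f\circ h}(k)=O(\lambda_{|k|}/|k|)$ for all $f\in K$.}

(b) \emph{Let $\{\varepsilon_n\}$ be non-increasing and $\{n\varepsilon_n\}$
non-decreasing. Each compact subset of $C(T)$ can be brought into
$A_\varepsilon$ if and only if $\sum_{n\ge1}\varepsilon_n/n<\infty$.}

\medskip

Our purpose is to give a short proof of Theorem C. The only earlier proof
known to us is the one in [1]. The separate result of [1, \S~3] on pairs of
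functions in $W_2^{1/2}$ is not considered here.

The proof of (a) in [1] develops the method of Theorem B. Copies of a thin
Cantor set are inserted, generation by generation, into the gaps left by the
earlier ones. The homeomorphism is a weighted sum of the corresponding Cantor
functions, and $f\circ h$ is expanded recursively in functions constant on
the gaps. Nested partitions are also the basis of the later work [6] on
multipliers. We keep the idea of adding thin Cantor functions with small
weights, but need neither the nesting nor the expansion (\S~1). Translates of
a single Cantor function will do, however their supports of increase overlap,
and the estimate is then the triangle inequality. Summing dense translates is
the classical device of condensation of singularities.

Sufficiency in (b) follows from (a). The proof of necessity in [1] rests on
two lemmas. One, in the spirit of Katznelson and Olevski\v{\i}, bounds the
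modulus of continuity of a locally monotonic function in $A_\varepsilon$. The
other constructs, from infinitely many pieces, a function violating that
bound. We replace both by a test on one trapezoid (\S~2), and find that
\emph{the assumption on $\{n\varepsilon_n\}$ is unnecessary}. The trapezoid
is placed by the pigeonhole principle, as are the pieces in [1].

Another test function shows (\S~1) that \emph{assertion \emph{(a)} is false
for $\lambda_n\equiv1$}. This was left open in [1, \S~1], and we know of no
published answer (we have not been able to consult the related paper [7]).
Automatic boundedness of the superposition operator, Steklov means and the
invariance of the Stieltjes integral, which enter our negative results, were
used by Lebedev [8] for the space $W_2^{1/2}$.

Throughout, $\omega$ is a continuous increasing function on $[0,\infty)$ with
$\omega(0)=0$, and $H^\omega$ is the Banach space of $2\pi$-periodic
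functions with
$$
\|f\|_\omega=\sup_x|f(x)|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}
<\infty .
$$
We allow complex values in $H^\omega$. A compact set $K\subset C(T)$ lies in
$H^\omega$ for
$\omega(\delta)=\delta+\sup\{|f(x)-f(y)|: f\in K,\ |x-y|\le\delta\}$.
Conversely, $H^\omega$ is spanned by the real functions in its unit ball,
which form a compact subset of $C(T)$. Since all our target classes are
linear spaces, we may work with the classes $H^\omega$ instead of compact
sets. Theorems 1--3 below contain the theorems with the same numbers in [1].

\begin{center}
\textbf{\S~1. The decay of $\widehat{f\circ h}(k)$}
\end{center}

\textsc{Theorem 1.} \emph{For any $\omega$ and any sequence
$\lambda_n\to\infty$ there is a change of variable $h$ such that}
$$
\widehat{f\circ h}(k)=O(\lambda_{|k|}/|k|)\qquad\forall f\in H^\omega .
$$

\textsc{Proof.} Choose integers $0<n_1<n_2<\ldots$ so that $\lambda_k\ge2^j$
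whenever $k\ge2^{n_j}$. Let $\mu$ be the distribution on $T$ of the sum
$\sum_j\xi_j2^{-n_j}$, where the $\xi_j$ are independent and equal $0$ or $1$
with probability $1/2$. The measure $\mu$ has no atoms, since a number has at
most two binary expansions, and $\mu([0,\eta])>0$ for every $\eta>0$.

If $2^{n_j}\le k<2^{n_{j+1}}$, then the sum of the first $j$ terms takes
$2^j\le\lambda_k$ values, and the remainder lies in $[0,2/k]$. So $\mu$ is
carried by at most $\lambda_k$ arcs of length $2/k$, whence
$$
\big|\{t\in T:\mu([t,t+\delta])>0\}\big|\le 6\lambda_k/k,
\qquad k\ge2^{n_1},\quad 0<\delta\le\pi/k.
\eqno(1)
$$

Let $\mu_1,\mu_2,\ldots$ be the translates of $\mu$ by a dense sequence of
points of $T$. Take numbers $a_m>0$ with $\sum_m a_m=2\pi$ and
$\sum_m\omega(a_m)<\infty$. The measure $\sum_m a_m\mu_m$ has mass $2\pi$,
has no atoms, and is positive on every open arc. Therefore
$$
h(t)=\sum_m a_m\mu_m([0,t]),\qquad 0\le t\le2\pi,
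$$
extended by $h(t+2\pi)=h(t)+2\pi$, defines a homeomorphism of $T$.

Let $f\in H^\omega$ and $g=f\circ h$, and let $k,\delta$ be as in (1). Pass
from $h(t)$ to $h(t+\delta)$ by successive steps of lengths
$a_m\mu_m([t,t+\delta])$, $m=1,2,\ldots$. The triangle inequality and the
continuity of $f$ give
$$
|g(t+\delta)-g(t)|\le\|f\|_\omega\sum_m
\omega\big(a_m\mu_m([t,t+\delta])\big).
$$
The $m$th term of the sum is at most $\omega(a_m)$, and by (1) it vanishes
outside a set of measure at most $6\lambda_k/k$. Hence
$$
\int_T|g(t+\delta)-g(t)|\,dt\le
\frac{6\lambda_k}{k}\,\|f\|_\omega\sum_m\omega(a_m).
\eqno(2)
$$
For $\delta=\pi/k$ the Fourier coefficients of $g(\cdot+\delta)-g$ at $\pm k$
are $-2\widehat g(\pm k)$, so the left side of (2) is at least
$4\pi|\widehat g(\pm k)|$. This proves Theorem 1, and with it Theorem C(a).

\medskip

Since (2) holds for all $\delta\le\pi/k$, it also gives the estimate of the
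integral modulus of continuity obtained in [1, Lemma 1].

The next theorem shows that Theorem 1 is sharp. Only the lemma that follows
it will be needed in \S~2.

\medskip

\textsc{Theorem 2.} \emph{Let $\omega$ be subadditive. A change of variable
$h$ with
$$
\widehat{f\circ h}(k)=O(1/|k|)\qquad\forall f\in H^\omega
\eqno(3)
$$
exists if and only if $\omega(\delta)=O(\delta)$ as $\delta\to0$.}

\medskip

\textsc{Lemma.} \emph{Let $\omega$ be subadditive, and let $p_1,p_2,\ldots$
be continuous seminorms on $H^\omega$ with $\sup_n p_n(f)<\infty$ for each
$f\in H^\omega$. Then there is a constant $C$ such that, for all $n,N\ge1$,
$$
p_n(f)\le C/\omega(1/N)
$$
whenever $f$ is a function on $T$ with $|f|\le1$ and Lipschitz constant at
most $N$.}

\medskip

\textsc{Proof.} We have $\min(2,Nt)\le2\omega(t)/\omega(1/N)$ for all $t>0$.
For $t\ge1/N$ this follows from monotonicity, and for $t<1/N$ from
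$\omega(1/N)\le\lceil1/(Nt)\rceil\,\omega(t)\le2\omega(t)/(Nt)$. Thus
$\|f\|_\omega\le(\omega(1)+2)/\omega(1/N)$, and the uniform boundedness
principle gives the result.

\medskip

\textsc{Proof of Theorem 2.} If $\omega(\delta)=O(\delta)$, the functions in
$H^\omega$ are Lipschitz, and $h(t)=t$ gives (3), even with $o$ in place of
$O$.

Conversely, assume (3). Replacing $h(t)$ by $h(-t)$ if necessary, we may
suppose that $h$ preserves orientation. Let $\varphi:\mathbb R\to\mathbb R$
be a lift of $h^{-1}$. Fix $N\ge1$ and put
$$
f_k(x)=\frac N2\int_x^{x+2/N}e^{ik\varphi(y)}\,dy,\qquad
\Delta(x)=\varphi(x+2/N)-\varphi(x).
$$
Then $|f_k|\le1$ and $|f_k'|\le N$. Integrating by parts and substituting
$t=\varphi(x)$ in the Stieltjes integral, we get
$$
2\pi ik\,\widehat{f_k\circ h}(k)
=\int_T e^{-ik\varphi(x)}\,df_k(x)
=\frac N2\int_T\big(e^{ik\Delta(x)}-1\big)\,dx .
$$
By the lemma with $p_k(f)=k|\widehat{f\circ h}(k)|$, the left side has
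modulus at most $2\pi C/\omega(1/N)$ for every $k\ge1$. Since
$0<\Delta(x)<2\pi$, the mean of the right side over $k=1,\ldots,L$ tends to
$-\pi N$ as $L\to\infty$, by bounded convergence. (This is the averaging used
in Wiener's theorem on continuous measures.) Hence $\omega(1/N)\le2C/N$ for
all $N$, which proves the theorem.

\medskip

In particular, (3) is unattainable for every H\"older class of order
$\alpha<1$. In [1] the stronger estimate $o(1/|k|)$ was ruled out, by means
of sets of uniqueness, when $\omega(\delta)\log(1/\delta)\to\infty$. It was
suggested there that $\omega(\delta)=O(\delta)$ might be the only exception,
and Theorem 2 confirms this for subadditive $\omega$. Our argument does not
settle the corresponding questions for pairs of functions.

\begin{center}
\textbf{\S~2. The criterion for $A_\varepsilon$}
\end{center}

Sufficiency in Theorem C(b) is deduced as in [1] and needs no monotonicity.

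\medskip

\textsc{Corollary.} \emph{If $\sum_{n\ge1}\varepsilon_n/n<\infty$, then every
class $H^\omega$ can be brought into $A_\varepsilon$.}

\medskip

Indeed, apply Theorem 1 with $\lambda_n$ tending to infinity so slowly that
$\sum_n\lambda_n\varepsilon_n/n$ still converges. It remains to prove
necessity.

\medskip

\textsc{Theorem 3.} \emph{If $\{\varepsilon_n\}$ is non-increasing and
$\sum_{n\ge1}\varepsilon_n/n=\infty$, then some class $H^\omega$ cannot be
brought into $A_\varepsilon$.}

\medskip

\textsc{Proof.} Put $S_N=\sum_{k=1}^N\varepsilon_k/k$. We show that if
$\omega$ is subadditive and $h$ brings $H^\omega$ into $A_\varepsilon$, then
$$
S_N\,\omega(1/N)=O(1).
\eqno(4)
$$
This suffices: if $N_j$ is chosen with $S_{N_j}\ge4^j$, then
$\omega(t)=t+\sum_{j\ge1}2^{-j}\min(1,N_jt)$ is continuous, increasing and
subadditive, and $S_{N_j}\omega(1/N_j)\ge2^j$.

Divide $T$ into $2N$ equal arcs. Among the $N$ pairs of opposite arcs there
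is one, say $I=[x,x+\pi/N]$ and $I+\pi$, whose preimage under $h$ has measure
at most $2\pi/N$. Let $f$ be the continuous function that rises linearly from
$0$ to $1$ on $I$, falls linearly to $0$ on $I+\pi$, and is constant on the
two remaining arcs. Let $\chi$ be the indicator of the arc
$h^{-1}([x,x+\pi])$, and let $\theta$ be the length of this arc.

The functions $f\circ h$ and $\chi$ differ by at most $1$, and they agree
outside the preimage of $I\cup(I+\pi)$. So for $k\ge1$
$$
|\widehat{f\circ h}(k)|\ge|\widehat\chi(k)|-\frac1N
=\frac{|1-e^{ik\theta}|}{2\pi k}-\frac1N
\ge\frac{1-\cos k\theta}{2\pi k}-\frac1N .
$$
Multiply by $\varepsilon_k$ and sum over $k\le N$. The lemma, applied to the
seminorms $p_n(u)=\sum_{k=1}^n\varepsilon_k|\widehat{u\circ h}(k)|$, yields
$$
\frac{C}{\omega(1/N)}\ge p_N(f)\ge\frac{S_N}{2\pi}
-\frac1{2\pi}\sum_{k=1}^N\frac{\varepsilon_k}{k}\cos k\theta-\varepsilon_1 .
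$$
As $\varepsilon_k/k$ decreases, Abel's inequality bounds the modulus of the
last sum by $\varepsilon_1/\sin(\theta/2)$. Now $\theta$ is a continuous
function of $x\in T$ with values in $(0,2\pi)$, so $\sin(\theta/2)$ is
bounded below by a positive constant depending only on $h$. This gives (4)
and completes the proof of Theorem 3 and of Theorem C.

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}

\item Lebedev, V. V., Change of variable and the rapidity of decrease of
Fourier coefficients, \emph{Mat. Sbornik}, \textbf{181}:8 (1990), 1099--1113
(Russian); corrected English transl.: arXiv:1508.06673.

\item Olevski\v{\i}, A. M., Modifications of functions and Fourier series,
\emph{Russian Math. Surveys}, \textbf{40}:3 (1985), 181--224.

\item Kozma, G., Olevski\v{\i}, A., Homeomorphisms and Fourier expansion,
arXiv:2306.17325.

\item Saakyan, A. A., Integral moduli of smoothness and the Fourier
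coefficients of the composition of functions, \emph{Mat. Sbornik},
\textbf{110} (1979), 597--608 (Russian); English transl.: \emph{Math.
USSR-Sbornik}, \textbf{38} (1981), 549--561.

\item Kahane, J.-P., Katznelson, Y., S\'eries de Fourier des fonctions
born\'ees, \emph{Studies in Pure Mathematics, in Memory of Paul Tur\'an},
Budapest, 1983, pp. 395--410.

\item Lebedev, V., Olevski\v{\i}, A., Homeomorphic changes of variable and
Fourier multipliers, \emph{J. Math. Anal. Appl.}, \textbf{481}:2 (2020),
123502.

\item Lebedev, V. V., Torus homeomorphisms, Fourier coefficients, and
integral smoothness, \emph{Russian Math. (Iz. VUZ)}, \textbf{36}:12 (1992),
36--41.

\item Lebedev, V., The Sobolev space $W_2^{1/2}$: Simultaneous improvement of
functions by a homeomorphism of the circle, arXiv:2511.07840.

\end{enumerate}

\end{document}
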